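\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}
\def\D{\mathcal{D}}\def\Serre{\mathbb{S}}\def\surf{\mathbf{S}}\def\M{\mathbf{M}}
\def\gon{\mathbf{V}}\def\sli{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\gldim}{gldim}
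\DeclareMathOperator{\gd}{gd}\DeclareMathOperator{\Sdim}{Sdim}
\DeclareMathOperator{\per}{per}\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\coh}{coh}\DeclareMathOperator{\rank}{rank}

\title[Global dimension and Serre dimension]{Polygons of higher genus and the gap between global dimension and Serre dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The global dimension $\gd\D$ of a triangulated category $\D$ is the infimum of the global dimensions of its stability conditions. It is bounded below by the upper Serre dimension, and it has been open whether the two agree whenever stability conditions exist. We show that they do not. The difference is unbounded on categories generated by three exceptional objects, and it is positive for an algebra of dimension nine.

More precisely, we compute $\gd$ for the topological Fukaya category of every graded marked surface with connected boundary. We also classify the connected smooth and proper categories with $\gd\le1$: they come from acyclic quivers and orbifold curves. For these the two dimensions agree, and the bound $1$ cannot be raised.

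\vskip .3cm
{\parindent=0pt\it Key words: stability conditions, global dimension, Serre dimension, flat surfaces, hereditary categories}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A stability condition $\sigma$ on a triangulated category $\D$, in the sense of Bridgeland \cite{B1}, attaches a real phase to each semistable object. Ikeda--Qiu \cite{IQ} define $\gldim\sigma$ to be the supremum of the amounts by which non-zero morphisms between semistable objects raise the phase. The infimum $\gd\D$ of this function on $\Stab\D$ is an invariant of $\D$, which plays the role of its dimension.

\subsection{Beyond total stability}
The range below $1$ is well understood. By \cite{KOT,Q18,Q20}, the inequality $\gldim\sigma<1$ occurs only for Dynkin quivers, and it characterizes total stability. Qiu--Zhang \cite{QZ} describe these stability conditions by convex polygons, with $\pi\cdot\gldim\sigma$ as the largest angle. The minimum $1-2/h$, for $h$ the Coxeter number, is reached when the polygons are regular. It equals the Calabi--Yau dimension. This picture raises two questions.
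\begin{enumerate}
\item Which categories have $\gd\D=1$?
\item Is $\gd\D$ always determined by the Serre functor?
\end{enumerate}
To make the second one precise, let $\Sdim\D$ be the upper Serre dimension \cite{EL}. Kikuta--Ouchi--Takahashi \cite{KOT} prove that
\begin{equation}\label{eq:KOT}
\Sdim\D\le\gd\D
\end{equation}
for smooth and proper $\D$. Equality holds for Dynkin quivers and curves \cite{Q18,KOT}, for orbifold curves \cite{BGR}, and, by recent work of Wu--Zhang \cite{WZ}, for all smooth projective varieties. They record that neither a general proof of equality nor a counterexample with $\Stab\D\ne\emptyset$ is known. In this paper, we answer both questions.

\subsection{Summary of notations and results}
We work over $\CC$. All categories are of the form $\D=\per A$ for a smooth and proper dg algebra $A$. We call $\D\ne0$ \emph{connected} if it is not the direct sum of two non-zero triangulated subcategories.

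\begin{thm}\label{thm:1}
A connected category $\D$ satisfies $\gd\D\le1$ if and only if it is equivalent to $\D^b(\CC Q)$ for a finite connected acyclic quiver $Q$, or to $\D^b(\coh\mathcal X)$ for a smooth projective orbifold curve $\mathcal X$. In these cases $\gd\D=\Sdim\D$.
\end{thm}

Let $\surf$ be a compact oriented surface of genus $g\ge1$ with connected boundary. Let $\M\subset\partial\surf$ consist of $m\ge1$ marked points, and let $\lambda$ be a grading, i.e.\ a homotopy class of line fields. Denote by $\D(g,m,\lambda)$ the topological Fukaya category \cite{HKK}. Its upper Serre dimension is
\begin{equation}\label{eq:s}
s:=1+\frac{4g-2}{m},
\end{equation}
whatever $\lambda$ is \cite{CES}. We call $\lambda$ \emph{orientable} if it comes from a vector field. For $g=1$, the \emph{twist} $k\ge0$ of $\lambda$ is the greatest common divisor of the winding numbers of the non-separating simple closed curves.

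\begin{thm}\label{thm:2}
The category $\D(g,m,\lambda)$ admits stability conditions unless $g=m=1$ and $k=0$. In all other cases,
\[
\gd\D(g,m,\lambda)=1+\frac{4g-2+\delta}{m},\qquad
\delta=\begin{cases}
k-1,& g=1,\ k\ge1;\\
1,& g\ge2,\ \lambda\text{ orientable},\ m\mid 2g-1;\\
0,&\text{otherwise.}
\end{cases}
\]
\end{thm}

The absence of stability conditions in the excluded case is due to Haiden--Wu \cite{HW}. Since $\gd-\Sdim=\delta/m$, we obtain the following (see Section~\ref{sec:ex}).

\begin{cor}\label{cor:3}
The inequality \eqref{eq:KOT} can be strict. More precisely:
\begin{enumerate}
\item For each $k\ge1$, there is a category with a full exceptional collection of length three such that $\Sdim=2$ and $\gd=(k+3)/2$.
\item For each $k\ge2$, there is a finite dimensional algebra whose derived category has $\Sdim=1+2/k$ and $\gd=2+1/k$. For $k=2$, the algebra has dimension nine.
\item For each $\epsilon>0$, there is a category with $1<\Sdim<\gd<1+\epsilon$.
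\end{enumerate}
\end{cor}

The geometric model behind Theorem~\ref{thm:2} is a flat polygon of genus $g$ with $m$ vertices, whose largest angle bounds $\gldim$. The value $s$ corresponds to an equiangular polygon, and there are two reasons why none may exist, even approximately. In genus one, the angles have to be large enough to carry the twist. In the orientable case with $m\mid 2g-1$, the edges of an equiangular polygon all point in the same direction, while their sum has to vanish.

\subsection{Connection to earlier work}
Qiu \cite{Q20} expresses $\gldim$ for Fukaya categories of surfaces through angles of the flat metric, and we use this formula. That paper also uses a flow to assert that $\gd$ is one of certain critical values attached to the boundary components; here the only such value is $s$. The equality $\gd=\Sdim$ for graded gentle algebras is likewise asserted in \cite{WZ}. Theorem~\ref{thm:2} shows that both assertions fail when $\delta>0$. For connected boundary, it confirms them in all other cases. See Remark~\ref{rem:flow} for an explanation.

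Stability conditions of global dimension at most $1$, or close to $1$, are studied in \cite{QZ2,BGR,Su}. Our contribution to Theorem~\ref{thm:1} is Proposition~\ref{pp:width}, an estimate that is uniform in $\sigma$ and so applies when the infimum is not attained. It builds on a lemma of Mukai \cite{Mu}. The classification then follows from theorems of Chen--Ringel \cite{CR} and van Roosmalen \cite{vR}. Our surgeries on polygons are variants of the slit and parallelogram constructions for translation surfaces, cf.\ \cite{KZ,EMZ}.

\subsection{Further studies}
We do not compute $\gd$ for surfaces with several boundary components. Moreover, all our counterexamples have lower Serre dimension $1$. We do not know whether \eqref{eq:KOT} can be strict when the upper and lower Serre dimensions coincide, for instance for a fractional Calabi--Yau category.

\section{Preliminaries}
\subsection{Stability conditions}
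The category $\D$ is Hom-finite and Krull--Schmidt, and has a Serre functor $\Serre$. Let $N(\D)$ be the quotient of the Grothendieck group $K\D$ by the radical of the Euler form $\chi$. As $\chi$ factors through the finite dimensional space $\mathrm{HH}_0(\D)$ \cite{Sh}, finitely many functionals $\chi(E,-)$ embed $N(\D)$ in a lattice. So $N(\D)$ is free of finite rank.

Stability conditions $\sigma=(Z,\sli)$ are assumed to be numerical and to satisfy the support property on $N(\D)$. We put
\[
\gldim\sigma=\sup\{\phi_2-\phi_1\mid\Hom(\sli(\phi_1),\sli(\phi_2))\ne0\},\qquad
\gd\D=\inf_\sigma\gldim\sigma .
\]
For $X\neq0$, denote by $\phi^+(X)$ and $\phi^-(X)$ the largest and smallest phases of its Harder--Narasimhan (HN) factors. If $\Hom(X,Y)\ne0$, then some HN factor of $X$ maps non-trivially to some HN factor of $Y$. Hence
\begin{equation}\label{eq:hom}
\phi^-(X)\le\phi^+(Y)\quad\text{and}\quad\phi^-(Y)-\phi^+(X)\le\gldim\sigma .
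\end{equation}
Write $\Hom^j(X,Y)=\Hom(X,Y[j])$, and $\hom^j(X,Y)$ for its dimension. For a split generator $G$, the upper Serre dimension is
\[
\Sdim\D=\limsup_{n\to\infty}\tfrac1n\max\{j\mid\Hom^{-j}(G,\Serre^nG)\ne0\}.
\]

\subsection{Graded marked surfaces}\label{sec:gms}
\emph{All angles and winding numbers are measured in units of $\pi$.} The winding number $w(c)\in\ZZ$ of a closed curve $c$ is the total rotation of its tangent relative to $\lambda$. So $\lambda$ is orientable if and only if all $w(c)$ are even.

If $g=1$, the line field extends over a disc capping $\partial\surf$. The winding numbers of non-separating simple closed curves then define a homomorphism $w\colon H_1(\surf)\to\ZZ$, with image $k\ZZ$. If $\lambda$ is orientable, then $q(c)=w(c)/2+1\bmod 2$, for simple $c$, defines a quadratic form on $H_1(\surf;\ZZ/2)$. Denote its Arf invariant by $\Arf\lambda$.

\begin{theorem}[{\cite[Thm.~1.2.4]{LP}}]\label{thm:LP}
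Up to orientation preserving diffeomorphism, gradings on $\surf$ are classified as follows. For $g=1$, they are classified by the twist $k$. For $g\ge2$, there is one non-orientable class, and there are two orientable classes, distinguished by $\Arf\lambda$.
\end{theorem}

The category $\D=\D(g,m,\lambda)$ is the perfect derived category of a smooth and proper graded gentle algebra. We use the following standard facts from \cite{HKK,OPS}.
\begin{itemize}
\item[(F1)] The indecomposable objects are the graded arcs with endpoints in $\M$ and the graded closed curves with indecomposable local systems. The ends of arcs at a point $v\in\M$ are linearly ordered. Two ends $e<e'$ of graded arcs $\gamma,\gamma'$ give a non-zero morphism $\gamma\to\gamma'[d]$, and the degrees $d$ are additive along the order.
\item[(F2)] $K\D=N(\D)$ is the homology of $(\surf,\M)$ twisted by the orientations of $\lambda$. If $\lambda$ is orientable, the grading of an arc orients it, and $K\D=H_1(\surf,\M;\ZZ)$. The degree $d$ in (F1) is then odd if and only if one of the two ends is incoming and the other outgoing.
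\item[(F3)] For $v\in\M\cong\ZZ/m$, let $L_v$ be the boundary-parallel arc whose end at $v$ comes first. Then $\Hom^*(L_v,Y)$ has a basis indexed by the ends of $Y$ at $v$. The object $\Serre L_v$ is a shift of the adjacent arc $L_{v+1}$, whose end at $v$ comes last, and these two ends give a morphism $L_v\to\Serre L_v$. Moreover, $\Serre^mL_v\cong L_v[m+4g-2]$.
\end{itemize}
By \cite{CES}, for a surface other than a disc, $\Sdim$ is the maximum of $1$ and of the numbers $1-w_i/m_i$, where the $i$-th boundary component has winding number $w_i$ and $m_i$ marked points. Here $w_1=2-4g$, which gives \eqref{eq:s}.

\subsection{Flat structures}
A \emph{flat structure} on $(\surf,\M,\lambda)$ is a flat surface $X$ in the sense of \cite{HKK}. Its horizontal line field represents $\lambda$. Its singular points are the points of $\M$, each with infinite cone angle. So the directions at $v\in\M$ form a line $\RR$, in which we take the horizontal directions to be the integers. Let $\theta_v(X)$ be the length of the smallest interval containing the directions of all saddle connections at $v$.

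\begin{theorem}[\cite{HKK,T,Q20}]\label{thm:flat}\leavevmode
\begin{enumerate}
\item Every flat structure $X$ defines a stability condition $\sigma_X$, whose stable objects are supported on the saddle connections and closed geodesics \cite{HKK}. Every stability condition on $\D(g,m,\lambda)$ arises in this way \cite{T}.
\item For all but countably many $\phi$, the foliation of $X$ in direction $\phi$ has no saddle connection, and decomposes $X$ into half-planes and finitely many strips. The saddle connections crossing the strips form a graph with vertex set $\M$, onto which $\surf$ retracts \cite{HKK}.
\item We have $\max_v\theta_v(X)\le\gldim\sigma_X\le\max\{1,\max_v\theta_v(X)\}$ \cite{Q20}.
\end{enumerate}
\end{theorem}
The reason for (3) is that a morphism given by two ends at $v$ raises the phase by the angle between them, whereas the remaining morphisms between stable objects raise it by at most $1$.

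\section{Global dimension at most one}\label{sec:one}
In this section $\D$ is connected and $\rho=\rank N(\D)$.

\subsection{The width of an indecomposable object}
\begin{lemma}[cf.\ \cite{Mu}]\label{lem:Mukai}
Suppose that $\gldim\sigma\le2$. Let $A\to X\to B\to A[1]$ be a triangle with $\phi^-(A)>\phi^+(B)$. Then
\[
\hom^1(X,X)\ge\hom^1(A,A)+\hom^1(B,B).
\]
If $\Hom^2(A,A)=\Hom^2(B,B)=0$, one can add $\hom^1(A,B)$ to the right hand side.
\end{lemma}
\begin{proof}
By \eqref{eq:hom}, $\Hom^0(A,B)=0$ and $\Hom^2(B,A)=0$. Let $F$ be the fibre of $\RHom(X,X)\to\RHom(A,B)$. There is a triangle
\[
\RHom(B,A)\to F\to\RHom(A,A)\oplus\RHom(B,B).
\]
So $H^1(F)$ injects into $\Hom^1(X,X)$ and surjects onto $\Hom^1(A,A)\oplus\Hom^1(B,B)$. Under the extra assumption $H^2(F)=0$, and then $\Hom^1(X,X)/H^1(F)\cong\Hom^1(A,B)$.
\end{proof}

\begin{proposition}\label{pp:width}
Let $X$ be indecomposable and $e=\hom^1(X,X)$. Suppose that $\gldim\sigma\le1+\epsilon$, where $0<\epsilon<1/2$ and $(e+\rho)\epsilon<1/2$. Then
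\[
\phi^+(X)-\phi^-(X)\le(e+\rho)\epsilon .
\]
\end{proposition}
\begin{proof}
Let $Y\to X$ be the part of the HN filtration with phases at least $\phi^+(X)-1/2$. Let $A_1,\dots,A_r$ be its factors, in order of decreasing phase. By Lemma~\ref{lem:Mukai}, $\hom^1(Y,Y)\le e$.

By \eqref{eq:hom}, $\Hom^t(A_i,A_j)=0$ for all $i,j$ and $t\ge2$. For $i<j$, it also vanishes for $t\le0$. Hence, if $B$ is the cone of $A_1\to Y$, we have $\hom^1(A_1,B)=\sum_{j>1}\hom^1(A_1,A_j)$. The second part of Lemma~\ref{lem:Mukai} and induction on $r$ give
\[
\sum_{i\le j}\hom^1(A_i,A_j)\le e .
\]
Discard the index $i$ whenever $\Hom^1(A_i,A_j)\ne0$ for some $j\ge i$. At least $r-e$ indices remain. For these, $\chi(A_i,A_j)=0$ if $i<j$, and $\chi(A_i,A_i)=\hom^0(A_i,A_i)>0$. The corresponding classes are therefore linearly independent in $N(\D)$. Thus $r\le e+\rho$.

Two consecutive HN phases of $X$ differ by at most $\epsilon$. Otherwise, we could cut the filtration between them and get a triangle $A\to X\to B$ with $\Hom(B,A[1])=0$ by \eqref{eq:hom}, so $X$ would decompose. If $X$ had a further HN factor after $A_r$, its phase would thus be at least $\phi^+(X)-r\epsilon>\phi^+(X)-1/2$. This contradicts the definition of $Y$. So $X=Y$, and the estimate follows.
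\end{proof}

\subsection{The classification}
A \emph{path} in $\D$ is a sequence $X_0,\dots,X_n$ of indecomposable objects such that, for each $i$, either $\Hom(X_{i-1},X_i)\ne0$ or $X_i\cong X_{i-1}[1]$. We use two results.
\begin{itemize}
\item \cite{CR}: Suppose that a connected Krull--Schmidt algebraic triangulated category has no path from $X[1]$ to $X$, for any indecomposable $X$. Then it is equivalent to $\D^b(\mathcal H)$ for a hereditary abelian category $\mathcal H$.
\item \cite{vR}: Let $\mathcal H$ be a non-zero indecomposable Ext-finite hereditary category over $\CC$, with Serre duality and with numerical Grothendieck group free of finite rank. Then $\mathcal H$ is derived equivalent to a tube, to the representations of a finite acyclic quiver, or to the coherent modules over a hereditary order on a smooth projective curve. The last case is that of an orbifold curve.
\end{itemize}

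\begin{proof}[Proof of Theorem~\ref{thm:1}]
Assume $\gd\D\le1$, and suppose that $X[1]=X_0,\dots,X_n=X$ is a path. For every $\sigma$ we have $\phi^-(X_{i-1})\le\phi^+(X_i)$. Adding these inequalities gives
\[
1=\phi^-(X_0)-\phi^-(X_n)\le\sum_{i=1}^n\big(\phi^+(X_i)-\phi^-(X_i)\big).
\]
By Proposition~\ref{pp:width}, the right hand side tends to $0$ as we choose $\sigma$ with $\gldim\sigma\le1+\epsilon$ and let $\epsilon\to0$. So there is no such path, and the two results above apply.

It remains to exclude tubes, i.e.\ nilpotent representations of an oriented cycle. Going once around the cycle defines an endomorphism of the identity functor. It is nilpotent on each object, of unbounded order. But $\D$ is smooth, so it is generated by one object in a bounded number of cones, which would bound the order.

Conversely, on $\D^b(\CC Q)$ we may give all simple modules phase $1$, and then $\gldim\le1$. On $\D^b(\coh\mathcal X)$, take the slope stability condition with $Z=-\deg+\mathbf{i}\,t\rank$, cf.\ \cite{BGR}. If $E,F$ are semistable sheaves with $\Hom^1(E,F)\ne0$, then $\mu(F)\le\mu(E)+\deg\omega_{\mathcal X}$ by Serre duality. So $\gldim\le1+O(1/t)$ as $t\to\infty$.

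Finally, both dimensions equal $1-2/h$ for a Dynkin quiver \cite{Q18,KOT}. In the other cases $\Sdim\D=1$ by \cite{EL,BGR}, and \eqref{eq:KOT} gives equality.
\end{proof}

\section{Geometric model: polygons of genus $g$}\label{sec:gon}
\subsection{Polygons and stability conditions}
\begin{definition}
An \emph{$m$-gon of type $(g,\lambda)$} is a compact oriented surface $\gon$ of genus $g$ with connected boundary, together with:
\begin{itemize}
\item a flat metric without interior singularities, for which $\partial\gon$ is piecewise geodesic;
\item a parallel line field, in the class of $\lambda$;
\item $m$ points of $\partial\gon$, called \emph{vertices}, such that every corner which is not a vertex has interior angle less than $1$.
\end{itemize}
The \emph{angles} of $\gon$ are its interior angles at the vertices. They may be arbitrarily large.
\end{definition}

\begin{proposition}\label{pp:gon}
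Suppose that there is an $m$-gon $\gon$ of type $(g,\lambda)$ whose angles are at most $\theta$, with $\theta\ge1$. Then $\D(g,m,\lambda)$ has a stability condition with $\gldim\le\theta$.
\end{proposition}
\begin{proof}
The vertices cut $\partial\gon$ into $m$ locally convex chains. Along each chain, attach a perpendicular half-infinite strip to every side. Fill in a sector between consecutive strips at every corner of the chain. At both ends of the chain, attach a sector of infinite angle. The result is a flat structure $X$ on $(\surf,\M,\lambda)$, where $\M$ is the set of vertices.

By convexity, a geodesic that leaves $\gon$ moves away from it forever. So all saddle connections lie in $\gon$, and $\theta_v(X)\le\theta$ for all $v$. Now apply Theorem~\ref{thm:flat}(3).
\end{proof}

\subsection{Splitting a vertex}
\begin{lemma}\label{lem:split}
Let $v$ be a vertex of an $m$-gon $\gon$ with angle $1+x+y$, where $x,y>0$, and let $\epsilon>0$. There is an $(m+1)$-gon of the same type in which $v$ is replaced by two vertices, with angles within $\epsilon$ of $1+x$ and $1+y$. The other angles change by less than $\epsilon$.
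\end{lemma}
\begin{proof}
Take a geodesic ray from $v$ which divides the angle into two parts close to $x+1/2$ and $y+1/2$. Choose its direction generically. By Theorem~\ref{thm:flat}(2), applied to the flat structure in the previous proof, the ray leaves $\gon$ after finite time. It does so transversally, at an interior point of a side $[p,p']$. It is embedded, being part of a leaf.

Cut $\gon$ along this segment and insert a rectangle of small width $\eta$. One short side of the rectangle joins two copies of $v$. Their angles are close to $1+x$ and $1+y$, and we declare both to be vertices.

At the other end, $[p,p']$ has become a broken line, made of two parallel segments joined by a segment of length $\eta$. Replace it by the straight segment between its endpoints, by adding and removing thin triangles. This changes the angles at $p$ and $p'$ by $O(\eta)$. So for small $\eta$, all corners which are not vertices still have angle less than $1$. The line field extends over the rectangle, and the winding numbers of closed curves are unchanged.
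\end{proof}

Repeated use of the lemma, followed by Proposition~\ref{pp:gon}, gives:

\begin{corollary}\label{cor:split}
Suppose that there is a polygon of type $(g,\lambda)$ with angles $1+x_1,\dots,1+x_l$, where $x_j>0$. If $m=r_1+\dots+r_l$ for positive integers $r_j$, then
\[
\gd\D(g,m,\lambda)\le1+\max_j\frac{x_j}{r_j}.
\]
\end{corollary}

\subsection{Polygons from words}
\begin{construction}\label{con:word}
Let $W$ be a word in which $2g$ letters occur twice each. We allow blanks $*$, except in the first and last positions. Let $|W|$ be its length, counting blanks. Form the ribbon graph with one vertex and a loop for each letter, with half-edges ordered as in $W$. Two loops intersect once if their letters are interlaced, and otherwise they do not intersect. Assume that this intersection form is non-degenerate mod $2$. Then the graph thickens to a surface of genus $g$ with connected boundary.

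Make each loop a horizontal segment of length $1$. Between two consecutive half-edges, in positions $i<j$, prescribe the angle $j-i$. We leave open the corner between the last and the first half-edge. Starting from that corner, the boundary of the ribbon graph runs through $4g$ sides.

Attach a rectangle of small height $\eta$ to each side, except the first and the last. To those two, attach right triangles with legs $1$ and $\eta$, with their sharp tips at the open corner. At a corner with prescribed angle $d\ge1$, two right angles are now present. Fill the remaining angle $d-1$ by a fan of isosceles triangles with legs $\eta$.

We get a $1$-gon whose angle is $|W|-1+O(\eta)$. The horizontal line field extends, as the prescribed angles are integers. If a letter occupies the positions $i<j$, its loop has winding number $\pm(j-i-1)$.
\end{construction}

By Corollary~\ref{cor:split}, the grading $\lambda_W$ obtained in this way satisfies
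\begin{equation}\label{eq:word}
\gd\D(g,m,\lambda_W)\le1+\frac{|W|-2}{m}\qquad\text{for all }m\ge1 .
\end{equation}

\subsection{Polygons from closed surfaces}
\begin{proposition}\label{pp:cone}
Let $Y$ be a closed translation surface of genus $g\ge1$ with a single cone point, of angle $4g-2$ (an arbitrary point if $g=1$). Let $\lambda$ be the horizontal grading on the complement of a small disc around this point. If $m\nmid2g-1$, there is an $m$-gon of type $(g,\lambda)$ with all angles equal to $s$.
\end{proposition}
\begin{proof}
Put $\alpha=(4g-2)/m$. Glue $m$ half-strips $[0,1]\times[0,\infty)$ and $m$ infinite sectors of angle $\alpha$, alternately and cyclically. The resulting flat annulus $E$ has a compact boundary, with $m$ corners of angle $1+\alpha=s$.

The sides of $\partial E$ develop to $1,\zeta,\dots,\zeta^{m-1}$, where $\zeta=e^{\mathbf i\pi\alpha}$. We have $\zeta^m=1$, and $\zeta\ne1$ because $m\nmid 2g-1$. So the sides add up to zero, and the developing map $E\to\CC$ is single valued. It is proper. Over the exterior of a large disc it is thus a covering, which is connected since $E$ has one end. Its degree is $2g-1$, as the normal to $\partial E$ turns through $4g-2$.

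Hence, outside a compact set, $E$ is isometric to the exterior of a disc in the cone of angle $4g-2$. Shrink that compact set, and glue it into $Y$ in place of a small disc around the cone point.
\end{proof}

\section{Genus one}\label{sec:g1}
\begin{proposition}\label{pp:g1}
Let $g=1$, and let $\sigma$ be a stability condition on $\D(1,m,\lambda)$. If $k\ge1$, then $\gldim\sigma\ge1+(k+1)/m$. If $m=1$, then $k\ge1$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:flat}(1), $\sigma=\sigma_X$ for a flat structure $X$. Put $G=\gldim\sigma$. We may assume that $G$ is finite, and $G>1$ by \eqref{eq:KOT}. For each $v\in\M$, Theorem~\ref{thm:flat}(3) provides an interval $I_v$ of length $G$ that contains the directions of all saddle connections at $v$.

{\bf Step~1}: Fix $\phi$ and the graph $\Gamma$ as in Theorem~\ref{thm:flat}(2). Put
\[
n_v(\phi)=\#\big(I_v\cap(\phi+\ZZ)\big)\ge1,\qquad N(\phi)=\sum_{v\in\M}\big(n_v(\phi)-1\big).
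\]
For half-edges $e<e'$ of $\Gamma$ at $v$, let $d(e,e')$ be the number of points of $\phi+\ZZ$ between their directions. Each sector between two consecutive such points contains at most one half-edge. So $1\le d(e,e')\le n_v(\phi)$. Moreover, $d(e,e')\le n_v(\phi)-1$ if $v$ has a third half-edge which is not between $e$ and $e'$.

Shear the strips so that all edges become perpendicular to the foliation. This does not change $\lambda$, and it makes $d(e,e')$ the angle between $e$ and $e'$. So an embedded cycle $c\subset\Gamma$ has winding number
\begin{equation}\label{eq:w}
w(c)=\sum_{v\in c}\pm\big(d_v(c)-1\big),
\end{equation}
where $d_v(c)$ is the value of $d$ on the two half-edges of $c$ at $v$. Call $c$ \emph{short} if, at some vertex of $c$, there is a third half-edge of $\Gamma$ which is not between these two. Then $|w(c)|\le N(\phi)-1$ for every short cycle.

{\bf Step~2}: We claim that $H_1(\surf)$ has a basis of short cycles. Delete leaves from $\Gamma$ until none is left. Since $\Gamma$ has first Betti number two and thickens to genus one, what remains is a subdivision of one of two graphs.
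\begin{itemize}
\item A figure-eight whose two loops are interlaced at the common vertex. Each loop omits the first or the last of the four half-edges there. So both are short.
\item A theta graph. Let $e_1<e_2<e_3$ be the half-edges at one of its trivalent vertices. The cycle through $e_1,e_2$ and the cycle through $e_2,e_3$ are short.
\end{itemize}
In both cases, the two cycles form a basis.

{\bf Step~3}: Let $k\ge1$. One of the two cycles has $|w(c)|\ge k$, so $N(\phi)\ge k+1$ for almost all $\phi$. As $\int_0^1n_v(\phi)\,d\phi=G$, integration gives $m(G-1)\ge k+1$.

Finally, let $m=1$. Then $\Gamma$ is a figure-eight with interlaced loops. Each loop has $d_v(c)\ge2$, so $w(c)\ne0$ by \eqref{eq:w}. Thus $k\ge1$.
\end{proof}

\begin{theorem}\label{thm:g1}
Theorem~\ref{thm:2} holds for $g=1$.
\end{theorem}
\begin{proof}
Let $k\ge1$. Take the word $W=a\,b*\cdots*a\,b$ with $k-1$ blanks. Both loops have winding number $\pm k$, so $\lambda_W$ has twist $k$. As $|W|=k+3$, Theorem~\ref{thm:LP} and \eqref{eq:word} give $\gd\le1+(k+1)/m$. Proposition~\ref{pp:g1} gives the reverse inequality.

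Let $k=0$. If $m=1$, there is no stability condition by Proposition~\ref{pp:g1}. If $m\ge2$, apply Propositions~\ref{pp:cone} and~\ref{pp:gon} to a flat torus. We get $\gd\le s$, and equality follows from \eqref{eq:KOT}.
\end{proof}

\section{Higher genus}\label{sec:g2}
\subsection{The obstruction in the orientable case}
The argument in this subsection uses only (F1)--(F3). It is independent of Theorem~\ref{thm:flat}.

\begin{lemma}\label{lem:L}
For every $\sigma$ and every $v\in\M$, we have $\phi^+(\Serre L_v)-\phi^-(L_v)\le\gldim\sigma$.
\end{lemma}
\begin{proof}
We may assume that the left hand side is positive. Choose an indecomposable summand $A$ of the lowest HN factor of $L_v$ with $\Hom(L_v,A)\ne0$. Choose an indecomposable summand $B$ of the highest HN factor of $\Serre L_v$ with $\Hom(B,\Serre L_v)\ne0$. Then $\Hom(L_v,B)\ne0$ by Serre duality.

By (F3), both $A$ and $B$ are arcs with an end at $v$ of degree zero relative to $L_v$. By (F1), these two ends give a non-zero morphism $A\to B$ or $B\to A$. The latter is impossible, since $B$ has larger phase than $A$. So $\Hom(A,B)\ne0$, which proves the lemma.
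\end{proof}

\begin{proposition}\label{pp:res}
If $\lambda$ is orientable and $m\mid2g-1$, then $\gldim\sigma\ge s+1/m$ for every $\sigma$.
\end{proposition}
\begin{proof}
Here $s$ is an odd integer, and $\Serre^mL_v\cong L_v[ms]$. So we can grade the arcs $L_v$ in such a way that $\Serre L_v=L_{v+1}[s]$ for all $v\in\ZZ/m$. The morphism $L_v\to L_{v+1}[s]$ in (F3) has odd degree. By (F2), the $L_v$ are therefore oriented coherently along $\partial\surf$. As $\partial\surf$ is null-homologous,
\begin{equation}\label{eq:sum}
\sum_{v\in\M}Z(L_v)=0 .
\end{equation}
Write $\gldim\sigma=s+\epsilon$, where $\epsilon\ge0$ by \eqref{eq:KOT}. Lemma~\ref{lem:L} gives
\begin{equation}\label{eq:step}
\phi^+(L_{v+1})\le\phi^-(L_v)+\epsilon .
\end{equation}
Let $a=\phi^-(L_u)$ be the smallest of the numbers $\phi^-(L_v)$. By induction, $\phi^+(L_{u+j})\le a+j\epsilon$ for $1\le j\le m$. So all HN factors of all $L_v$ have phases in $[a,a+m\epsilon]$. If $m\epsilon<1$, their central charges lie in an open half-plane, which contradicts \eqref{eq:sum}.
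\end{proof}

\begin{remark}\label{rem:flow}
For $m\ge2$, the inequality in Proposition~\ref{pp:res} is strict. Indeed, if $\epsilon=1/m$, then \eqref{eq:sum} forces every HN factor to have phase $a$ or $a+1$. Applying \eqref{eq:step} repeatedly shows that all have phase $a$, contradicting \eqref{eq:sum}. We show below that $\gd=s+1/m$. So the infimum is not attained, and every minimizing sequence leaves all compact subsets of $\Stab\D/\CC$. In particular, one cannot conclude that $\gd$ is a critical value of $\gldim$.
\end{remark}

\subsection{Upper bounds}
\begin{lemma}\label{lem:words}
Let $g\ge2$. If $\lambda$ is not orientable, then $\gd\D(g,m,\lambda)\le s$. If $\lambda$ is orientable, then $\gd\D(g,m,\lambda)\le s+1/m$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:LP} and \eqref{eq:word}, it suffices to realize the non-orientable class by a word of length $4g$, and each orientable class by a word of length $4g+1$.

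The word $a_1b_1a_1b_1\cdots a_gb_ga_gb_g$ has length $4g$. Its loops have winding number $\pm1$, so it is not orientable.

Let $W$ be an orientable word of genus $h$ and length $4h+1$, and consider $x\,y\,W\,x\,y$, of length $4(h+1)+1$. The loops $x,y$ meet each other once and meet no loop of $W$. They have winding number $\pm(4h+2)$, so $q(x)=q(y)=0$. Thus the new word is orientable, of genus $h+1$, with the same Arf invariant as $W$.

Starting from $a\,b*a\,b$, for which $q(a)=q(b)=0$, we get Arf invariant $0$ in every genus. For Arf invariant $1$, start from
\[
x_1x_2x_3x_4*x_1x_2x_3x_4 .
\]
Any two of its loops meet once. Each has winding number $\pm4$, so $q(x_i)=1$. A symplectic basis mod $2$ consists of the pairs $(x_1,x_2)$ and $(x_1+x_2+x_3,\ x_1+x_2+x_4)$. The form $q$ is $1$ on both members of the first pair, and $0$ on both members of the second. So the Arf invariant is $1$.
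\end{proof}

\begin{lemma}\label{lem:closed}
Let $g\ge2$, let $\lambda$ be orientable, and suppose that $m\nmid2g-1$. Then $\gd\D(g,m,\lambda)\le s$.
\end{lemma}
\begin{proof}
By \cite{KZ}, closed translation surfaces with a single cone point exist with either Arf invariant if $g\ge3$, and with Arf invariant $1$ if $g=2$. In these cases, Propositions~\ref{pp:cone} and~\ref{pp:gon} apply.

It remains to treat $g=2$ and $\Arf\lambda=0$, with $m\ne1,3$. Put $\alpha=6/m$, so that $s=1+\alpha$. Take two copies $T_1,T_2$ of a very large square torus. Slit each along a horizontal unit segment $PQ$, and glue them crosswise. This gives a translation surface of genus two, with cone angle $4$ at $P$ and at $Q$. Closed geodesics in $T_1$ and $T_2$ that avoid the slits form a symplectic basis, with $q=1$ on each member. So the Arf invariant is $1+1=0$.

Let $\gamma$ be the segment from $P$ to $Q$ which is the upper bank of the slit in $T_1$. Cutting along $\gamma$ gives a $2$-gon of the required type, with angles $4$ and $4$. There are three cases.
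\begin{itemize}
\item If $m$ is even, apply Corollary~\ref{cor:split} with $r_1=r_2=m/2$.

\item If $m\ge7$ is odd, then $\alpha<1$. Remove from $T_1$ the isosceles triangle with base $\gamma$ and base angles $\alpha/2$. We get a $3$-gon with angle $1+\alpha$ at the apex, and angle
\[
4-\frac{\alpha}{2}=1+\frac{m-1}{2}\,\alpha
\]
at $P$ and at $Q$. Apply Corollary~\ref{cor:split} with $(r_j)=\big(1,\frac{m-1}{2},\frac{m-1}{2}\big)$.

\item If $m=5$, then $\alpha=6/5$. Cut further along a segment $QQ'$ in $T_1$, of length $\sin(3\pi/5)/\sin(\pi/5)$, which makes the angle $9/5$ with $\gamma$ as measured inside $T_1$. This segment runs below the slit. The corner at $Q$ is divided into two corners, of angles $9/5$ and $11/5$.

To the two sides of the first corner, glue a triangle with angles $3/5,\,1/5,\,1/5$ at $P,\,Q,\,Q'$ respectively. That corner becomes a regular interior point. We get a $3$-gon with angle $23/5=1+3\alpha$ at $P$, and angle $11/5=1+\alpha$ at both $Q$ and $Q'$. Apply Corollary~\ref{cor:split} with $(r_j)=(3,1,1)$.
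\end{itemize}
These surgeries do not affect the chosen symplectic basis, so the grading has Arf invariant $0$. In each case we obtain $\gd\le1+\alpha=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Genus one is Theorem~\ref{thm:g1}. Let $g\ge2$. If $\lambda$ is orientable and $m\mid2g-1$, then Proposition~\ref{pp:res} and Lemma~\ref{lem:words} give $\gd=s+1/m$. Otherwise, Lemmas~\ref{lem:words} and~\ref{lem:closed} give $\gd\le s$, and equality follows from \eqref{eq:KOT}.
\end{proof}

\section{Examples}\label{sec:ex}
We now prove Corollary~\ref{cor:3}, using the correspondence between graded gentle algebras and graded marked surfaces \cite{OPS,LP}. Paths are composed from left to right.

\begin{example}[Three exceptional objects]
Let $B_k$ be the graded algebra with vertices $1,2,3$, arrows $a_1,b_1\colon1\to2$ and $a_2,b_2\colon2\to3$, and relations $a_1b_2=b_1a_2=0$. The arrow $b_2$ has degree $k$, and the others have degree $0$. The three projective modules form a full exceptional collection in $\per B_k$.

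They are the edges of a theta graph, whose two vertices correspond to the maximal paths $a_1a_2$ and $b_1b_2$. This graph thickens to a torus with connected boundary, and $m=2$. The cycles through the edges $1,2$ and $2,3$ have winding numbers $0$ and $\pm k$. So the twist is $k$, and for $k\ge1$,
\[
\Sdim(\per B_k)=2,\qquad\gd(\per B_k)=\frac{k+3}{2}.
\]
\end{example}

\begin{example}[Ordinary algebras]
For $k\ge2$, let $A_k$ be the ungraded algebra with vertices $0,\dots,k$, two arrows $\alpha,\alpha'\colon0\to1$, and arrows $\beta_j\colon j\to j+1$ for $1\le j\le k$, with indices modulo $k+1$. The relations are
\[
\alpha\beta_1=\beta_1\beta_2=\dots=\beta_{k-1}\beta_k=\beta_k\alpha'=0 .
\]
This is a finite dimensional gentle algebra of finite global dimension. Its simple modules are the edges of the graph obtained from the word $a\,b*\cdots*a\,b$, with $k-1$ blanks, by attaching a pendant edge at each blank. So $g=1$, $m=k$, and the twist is $k$. Hence
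\[
\Sdim\D^b(A_k)=1+\frac2k,\qquad\gd\D^b(A_k)=2+\frac1k .
\]
The algebra $A_2$ has three vertices, four arrows, and the two non-zero paths $\alpha'\beta_1$ and $\beta_2\alpha$ of length two. So it has dimension nine. Its Serre dimension is $2$, whereas every stability condition has $\gldim\ge5/2$.
\end{example}

\begin{example}[Close to the threshold]
For $g=1$ and twist $k=2$, we have $\Sdim=1+2/m$ and $\gd=1+3/m$. Letting $m\to\infty$ proves Corollary~\ref{cor:3}(3). So the equality in Theorem~\ref{thm:1} does not extend to the range $\gd\D\le1+\epsilon$ for any $\epsilon>0$.
\end{example}

\end{document}
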